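\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\fp{{\mathfrak p}}
\def\fw{{\mathfrak w}}
\def\ux{{\underline x}}
\def\la{\langle}
\def\ra{\rangle}
\def\lp{\lessapprox}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt

\title[The GP hierarchy at positive density]
{The sharp uniqueness class for the cubic Gross--Pitaevskii hierarchy
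in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the uniqueness classes of the defocusing cubic
Gross--Pitaevskii (GP) hierarchy on $\R^3$ at positive density. Consider
translation invariant solutions of finite energy per volume whose
$k$-particle densities are bounded by $(C\theta_k)^k$, with $\theta_k$
nondecreasing. We prove that these are determined by their initial data if
and only if $\sum_k1/\theta_k=\infty$. Thus uniqueness holds for the growth
$k!$ of quasi-free states, and fails for $k!(\log k)^{(1+\epsilon)k}$.
The counterexamples are superpositions of classical solutions of the
unforced cubic NLS, with any prescribed finite smoothness. They arise from
$N$-body Schr\"odinger dynamics: two sequences of condensates with the same
thermodynamic limit at time zero have different limiting momentum
distributions at time one.
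\end{abstract}

\maketitle

\section{Introduction}

We study the defocusing cubic Gross--Pitaevskii (GP) hierarchy for a Bose gas
that fills $\R^3$ with positive density. Our main result is a necessary and
sufficient condition on the growth of the $k$-particle densities under which
the Cauchy problem has at most one solution.

\subsection{The Gross--Pitaevskii limit and the uniqueness problem}

Erd\H os, Schlein and Yau \cite{esy1,esy2} derived the cubic nonlinear
Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
 i\partial_tu+\Delta u=\cN(u),\qquad \cN(u):=|u|^2u,
\end{equation}
from the dynamics of $N$ bosons in two steps. First, limit points of the
marginal density matrices solve the GP hierarchy. Second, the hierarchy has
only one solution. Klainerman and Machedon \cite{klma} gave a short proof of
the second step under a spacetime bound. T.~Chen and Pavlovi\'c developed a
Cauchy theory in the corresponding spaces \cite{chpa2}. They also proved
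convergence of the $N$-body dynamics in these spaces, for non-factorized
data and scaling exponents $\beta<1/4$ \cite{chpa}. X.~Chen and Holmer
\cite{chho} obtained the spacetime bound for all $\beta<1$. Unconditional
uniqueness was reproved with the quantum de Finetti theorem in \cite{chps},
reduced to uniqueness for the NLS in \cite{alr}, and recently established
for the energy-critical quintic hierarchy in \cite{chs}.

These results concern a cloud of finite total mass, whose marginals are
bounded by $C^k$ in a global Sobolev norm. In that setting, uniqueness for
the cubic hierarchy is settled.

\subsection{Cauchy problem at positive density}

In the thermodynamic limit the marginals do not decay, and only mass and
energy per volume are finite. The bound $C^k$ is also too restrictive. The
basic non-factorized states of a homogeneous gas are the quasi-free ones, for
which the $k$-particle density is $k!\varrho^k$, with $\varrho$ the density.
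They correspond to Gaussian random data for \eqref{nls}, which grow like
$\sqrt{\log|x|}$.

The NLS with non-decaying data has mostly been studied on the line; see
\cite{dss} and the recent works \cite{kla,kwxz}. Bourgain \cite{bou} and
Bringmann and Staffilani \cite{brst} constructed the infinite volume Gibbs
dynamics on the line. Their difference estimates close as long as the
Lipschitz constant of the nonlinearity grows at most logarithmically in $x$.
One may ask whether such a restriction belongs to the method or to the
equation. The defocusing cubic NLS on $\R^3$ is energy subcritical, so one
could hope that finite energy per volume gives uniqueness, at least for smooth
solutions with finite moments of all orders.

\subsection{Main results of this paper}

We show that this is false, and we locate the threshold. Let $\theta_k\geq1$
be nondecreasing, and consider translation invariant solutions of finite
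energy per volume with
\[
 \gamma^{(k)}(t,x,\dots,x;x,\dots,x)\leq(C\theta_k)^k .
\]
Then the following hold.
\begin{enumerate}
\item If $\sum_k1/\theta_k=\infty$, solutions are unique.
\item If $\sum_k1/\theta_k<\infty$, there are two solutions with the same
initial data and different one-particle density matrices at time $1$.
\item Both solutions in (2) are thermodynamic limits of the dynamics of
repulsive bosons in the GP scaling.
\end{enumerate}

\begin{remark}
We add some comments on the scope of these results.
\begin{itemize}
\item The condition is that of the Denjoy--Carleman theorem. It plays the
role that T\"acklind's condition plays for the heat equation. It holds for
$\theta_k=1$, $k$ and $k\log(e+k)$, and fails for
$k\log^{1+\epsilon}(e+k)$.
\item Part (1) combines known ideas: the passage from hierarchies to curves
of measures \cite{alr,amtr}, and Yudovich's argument \cite{yud}. The main
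result is (2), with its consequence (3). To our knowledge, non-uniqueness
for this hierarchy at finite energy per volume was not known under any growth
condition.
\item By (3), no condition satisfied by all such limits of $N$-body dynamics
can restore uniqueness. Neither can any finite amount of smoothness.
\item We do not prove that a bound as in (1) propagates in time, for instance
from quasi-free data. The theorem identifies the a priori bound that a
derivation by the hierarchy method would have to supply.
\end{itemize}
\end{remark}

\section{Definition of the model}

\subsection{The $N$-body Schr\"odinger system}

Let $V\geq0$ be smooth, radial and compactly supported, with scattering length
$a_0$, and let
\[
 H_N=-\sum_{j=1}^N\Delta_{x_j}+\sum_{i<j}N^2V(N(x_i-x_j))
 \quad\text{on }L^2_{sym}(\R^{3N}).
\]
We use the following case of \cite[Theorem 3.1]{esy2}. Suppose that $u$ solves
\eqref{nls}, with $u(0)\in H^1(\R^3)$ and $\|u(0)\|_{L^2}^2=8\pi a_0$. Let
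$\gamma_N^{(k)}(t)$ be the marginals, of trace one, of
$e^{-itH_N}(u(0)/\|u(0)\|_{L^2})^{\otimes N}$. Then, for all $k$ and $t$,
\begin{equation}\label{esy}
 (8\pi a_0)^k\gamma_N^{(k)}(t)\longrightarrow
 (|u(t)\ra\la u(t)|)^{\otimes k}
 \quad\text{in trace norm as }N\to\infty .
\end{equation}
In these units, a thermodynamic limit is obtained by letting the mass
$8\pi a_0$ tend to infinity and averaging over translations in a large cube.

\subsection{The solution spaces}

Limits of bosonic marginals are superpositions of product states, by the
quantum de Finetti theorem \cite{chps}. As in \cite{chs}, we make this
structure part of the definition. A {\em homogeneous state} is a sequence
$\Gamma=(\gamma^{(k)})_{k\geq1}$ of the form
\begin{equation}\label{state}
 \gamma^{(k)}(\ux_k;\ux_k')
 =\int\prod_{j=1}^ku(x_j)\overline{u(x_j')}\,d\pi(u),
\end{equation}
where $\pi$ is a Borel probability measure on $H^1_{loc}(\R^3)$ that is
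invariant under translations and under $u\mapsto e^{i\vartheta}u$.

\begin{definition}
Let $\theta=(\theta_k)_{k\geq1}$ be nondecreasing, with $\theta_1\geq1$. The
class ${\mathfrak K}_\theta$ consists of the curves $\Gamma(t)$, $t\in[0,1]$,
of homogeneous states given by a Borel family $\pi_t$ such that, for some $C$
and all $t,k$,
\begin{equation}\label{class}
 \int\|\nabla u\|^2_{L^2([0,1]^3)}\,d\pi_t\leq C,\qquad
 \int\|u\|^{2k}_{L^{2k}([0,1]^3)}\,d\pi_t\leq(C\theta_k)^k .
\end{equation}
\end{definition}

\subsection{The GP hierarchy}

A curve $\Gamma\in{\mathfrak K}_\theta$ solves the GP hierarchy if, for all $k$
and $t$,
\begin{equation}\label{gp}
 \gamma^{(k)}(t)=\gamma^{(k)}(0)-i\sum_{j=1}^k\int_0^t
 \Big([-\Delta_{x_j},\gamma^{(k)}]+B_{j;k+1}\gamma^{(k+1)}\Big)(t')\,dt'
\end{equation}
in the sense of distributions. The contraction $B_{j;k+1}\gamma^{(k+1)}$ is
obtained by inserting the factor $|u(x_j)|^2-|u(x_j')|^2$ in \eqref{state}.

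\section{Statement of main results and outline of proof strategy}

\begin{theorem}\label{main}
Solutions of \eqref{gp} in ${\mathfrak K}_\theta$ are determined by their
initial data if and only if $\sum_k1/\theta_k=\infty$.

More precisely, assume that $\sum_k1/\theta_k<\infty$, and let $s_0\geq2$ be
an integer. Then there is a random pair of solutions
$u^\pm\in C([0,1];C^{s_0}_{loc}(\R^3))$ of \eqref{nls}, whose joint law is
invariant under translations and phase rotations, with these properties:
\begin{enumerate}
\item $u^+(0)=u^-(0)$ almost surely.
\item With $B$ the unit ball, for all $k$,
\[
 \E\sup_t\|u^\pm(t)\|_{L^\infty(B)}^{2k}\leq(C\theta_k)^k,\qquad
 \E\sup_t\|u^\pm(t)\|_{C^{s_0}(B)}^k<\infty .
\]
\item The associated solutions $\Gamma_\pm\in{\mathfrak K}_\theta$ of
\eqref{gp} satisfy $\gamma_+^{(1)}(1)\neq\gamma_-^{(1)}(1)$.
\end{enumerate}
\end{theorem}

The solutions $u^\pm$ will not depend on $x_3$, and the theorem also holds on
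$\R^2$.

\begin{corollary}\label{nbody}
There are particle numbers $N_l\to\infty$, potentials $V_l$ as above with
scattering lengths $a_l$, cubes $\Lambda_l$ with $|\Lambda_l|\to\infty$, and
normalized $\phi_l^\pm\in C_c^\infty(\R^3)$ with $|\phi_l^+|=|\phi_l^-|$, such
that the marginals of $e^{-itH_{N_l}}(\phi_l^\pm)^{\otimes N_l}$ satisfy
\[
 \frac{(8\pi a_l)^k}{|\Lambda_l|}\int_{\Lambda_l}
 \gamma_{N_l,\pm}^{(k)}(t,\ux_k+y;\ux_k'+y)\,dy
 \longrightarrow\gamma_\pm^{(k)}(t,\ux_k;\ux_k')
\]
in the sense of distributions, for all $k$ and $t\in\{0,1\}$.
\end{corollary}

\subsection{Outline of the proof strategy}

Uniqueness is proved in Section \ref{sec-uniq}. For the converse, we construct
a chain reaction in $\R^2$ that comes in from spatial infinity and affects a
positive fraction of space.

\noindent$\bullet$ \underline{\bf Step 1: Amplifiers.}
A dark soliton in a harmonic trap is transversely unstable. The lens transform
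turns it into an exact solution of \eqref{nls} that amplifies a perturbation by
a large power of $L$ and then disperses. If its density is $\theta_{\log L}$,
this takes a time of order $\log L/\theta_{\log L}$.

\noindent$\bullet$ \underline{\bf Step 2: A tree.}
We place amplifiers of level $n$ at spacing $L_n$, where
$L_{n+1}\approx L_n^{1+\rho}$. This is compatible with \eqref{class}. The times
from Step 1 are summable because $\sum1/\theta_k<\infty$.

\noindent$\bullet$ \underline{\bf Step 3: Transmission.}
Two weak, fast wave packets cross inside an amplifier of level $n+1$. If that
amplifier has been perturbed, four-wave mixing emits a third packet. This packet
passes through an amplifier of level $n$ and perturbs it in turn.

\noindent$\bullet$ \underline{\bf Step 4: Stability.}
We show that the exact solution follows this description, uniformly in the
number of levels. The errors that can be amplified are absorbed into the
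amplifiers. The others are controlled in a weighted phase space norm.

\noindent$\bullet$ \underline{\bf Step 5: The limit.}
We either do or do not perturb the root of the tree, average over
translations, and let the number of levels tend to infinity.

Several ingredients have a history. For the instability of dark solitons, see
\cite{kutu,rotz}, and for the lens transform, \cite{tao}. Resonant rectangles
are the building block of \cite{ckstt}, and our treatment of them is a form of
multiphase geometric optics \cite{cds}. Linear instability was used to prove
non-uniqueness for forced fluid equations in \cite{vis,abc}, where it acts at a
singular point of spacetime. Here there is neither a force nor a singularity.

\section{Uniqueness when $\sum1/\theta_k=\infty$}\label{sec-uniq}

We use two known results. By the Denjoy--Carleman theorem
\cite[Theorem 1.3.8]{hor}, a smooth function on an interval that satisfies
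$|F^{(j)}|\leq(C\theta_{j+3})^j$ for $j\geq3$, and vanishes to infinite order at
a point, is identically zero. The superposition principle
\cite[Theorem 7.1]{amtr} concerns a weakly continuous curve of probability
measures on $\R^\infty$ that solves the continuity equation for a Borel vector
field with integrable components. It states that this curve consists of the
time marginals of a probability measure on integral curves.

Let $\Gamma\in{\mathfrak K}_\theta$ solve \eqref{gp}. For $\phi\in C_c^\infty$,
put $l(u)=\Re\la u,\phi\ra$ and
\[
 F(z)=\int e^{izl}\,d(\pi_t-\pi_0)
 -iz\int_0^t\!\!\int e^{izl(u)}\,l\big(i\Delta u-i\cN(u)\big)\,d\pi_{t'}\,dt' .
\]
Expand $F^{(j)}(0)$ into monomials in $u$ and $\bar u$. Those with unequal
degrees vanish by phase invariance, and the others cancel by \eqref{gp}. On
bounded intervals, \eqref{class} gives
$|F^{(j)}|\leq(C\theta_{j+3})^{(j+3)/2}$. Hence $F=0$.

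Embed $H^1_{loc}$ in $\R^\infty$ using countably many such functionals $l$. By
Fourier inversion, $F=0$ says that $\pi_t$ is a weakly continuous solution of the
continuity equation associated with \eqref{nls}. Thus $\pi_t$ is the law of $u(t)$
for a random distributional solution $u$ of \eqref{nls}.

Let $\Gamma'\in{\mathfrak K}_\theta$ be a second solution with the same data,
represented by $v$. The Denjoy--Carleman theorem, applied to
$\int e^{izl}d(\pi_0-\pi_0')$, gives $\pi_0=\pi_0'$. We may therefore couple $u$
and $v$ so that $w=u-v$ vanishes at $t=0$. Write
\[
 \la f\ra_R=cR^{-3}\,\E\int e^{-|x|/R}f\,dx,\qquad\la1\ra_R=1,
\]
and set $D=\la|w|^2\ra_R$ and $f=|u|^2+|v|^2$. Almost surely,
$w\in L^2_tH^1_{loc}$ and $\partial_tw\in L^2_tH^{-1}_{loc}$. The local mass
identity and \eqref{class} give
\[
 D'\leq C/R+C\la f|w|^2\ra_R .
\]
Since $|w|^2\leq2f$ and $\la f^k\ra_R\leq(2C\theta_k)^k$, splitting at
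$f=2eC\theta_k$ yields
\[
 D'\leq C/R+C\theta_k\big(D+\theta_ke^{-k}\big),\qquad k\geq2 .
\]
If $\theta_k\leq e^{k/2}$ and $R\geq e^k$, then $D$ needs a time at least
$c/\theta_k$ to rise from $e^{-(k+1)/2}$ to $e^{-k/2}$. The sum of $1/\theta_k$
over those $k$ with $\theta_k\leq e^{k/2}$ diverges. Therefore $\sup_tD\to0$ as
$R\to\infty$. Averaging over translates of $\phi$, we find
\[
 \Big|\int e^{il}\,d(\pi_t-\pi_t')\Big|\leq C_\phi D(t)^{1/2}\longrightarrow0 .
\]
Hence $\pi_t=\pi_t'$, which proves uniqueness. \qed

\section{Construction of the amplifiers}

From now on $\sum1/\theta_k<\infty$, and we work in $\R^2$. We write
\[
 \|f\|_j=\|(1-\Delta+|x|^2)^{j/2}f\|_{L^2},
\]
and denote the corresponding space by $\Sigma^j$. Lebesgue norms are always
written out. Fix a radial cutoff $\chi$ that equals $1$ for $|x|\leq1$ and $0$
for $|x|\geq2$.

\subsection{The parameters}

Let $c_0\in(0,1]$ be the constant of Proposition \ref{trap} below. We fix, in
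this order,
\[
 m=20(s_0+5),\qquad M=\lceil40m/c_0\rceil,\qquad
 \rho=\frac1{1000M},\qquad J=\frac{10M}\rho .
\]
Next we take a sufficiently large multiple $\nu$ of $4$, and set $\kappa=1/\nu$.
Finally we take $L_0$ sufficiently large. In expressions $L^{C\kappa}$, the
constant $C$ does not depend on $\nu$. Let $L_{n+1}$ be an integer multiple of
$L_n$ in $[L_n^{1+\rho},2L_n^{1+\rho}]$.

For $p\geq1$, define
\begin{equation}\label{tth}
 \tilde\theta(p)=\inf_k\theta_k\max(1,p/k)^2\in[1,\theta_1p^2].
\end{equation}
At level $n$ we use the following quantities, usually omitting the index $n$:
\begin{gather*}
 L=L_n,\quad\sigma=L^{-\rho},\quad\delta=L^{-\rho/100},\quad r=L^{-\kappa},
 \quad X=L^{20M\kappa},\quad\eps_*=L^{-m/9},\\
 \mu=\frac m{c_0}\log L,\qquad\tau=\frac{\log L}{\tilde\theta(\log L)},\qquad
 T=\frac{c_0\rho}{200m}\,\tau .
\end{gather*}
Note that $r^{-\nu}=L$ and $X^{-\nu/4}=L^{-5M}$. Since $\theta$ is nondecreasing,
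$p/\tilde\theta(p)\lesssim\sum_{j\leq2p}j/(p\theta_j)$. Since $\log L_n$ grows
geometrically, it follows that
\[
 \sum_n\tau_n\lesssim\sum_j\theta_j^{-1}\min(1,j/\log L_0).
\]
For large $L_0$ we therefore have
\begin{equation}\label{time}
 \sum_n(\tau_n+\sigma_n)<1 .
\end{equation}
This is the only use of the hypothesis $\sum1/\theta_k<\infty$.

We write $A\lp B$ for $A\leq C(\log L)^CB$. Here $C$ may depend on $\nu$ and
$\theta_1$, but not on $n$, $L_0$ or the number of levels. The same uniformity
applies to factors $L^{o(1)}$.

\subsection{An exact unstable solution}

Consider the trapped equation
\begin{equation}\label{trapped}
 i\partial_sw=(-\Delta+\mu^{-2}|y|^2-1+|w|^2)w .
\end{equation}

\begin{proposition}\label{trap}
There is $c_0\in(0,1]$ such that, for large $\mu$, equation \eqref{trapped} has
a real stationary solution $Q$ with $|Q|\leq1$ and $\|Q\|_j\lesssim_j\mu^{C_j}$
for all $j$, and the following hold for some $\lambda\in[c_0,2]$.
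\begin{enumerate}
\item For $s\geq0$, the flow linearized at $Q$ has norm at most
$\mu^Ce^{(\lambda+C\mu^{-1/4})s}$ on $\Sigma^{-1}$.
\item There are real functions $\varphi_1,\varphi_2$ with
$\|\varphi_i\|_2\leq\mu^C$ such that
$\fp(w)=\int(\varphi_2\Re w+\varphi_1\operatorname{Im}w)$ satisfies
$\fp(w(s))=e^{\lambda s}\fp(w(0))$ along the linearized flow.
\item There is a line within distance $\mu^C$ of the origin along which the
integral of $Q\varphi_1$ has modulus at least $\mu^{-C}$. The integrals along
parallel lines are $\frac12$-H\"older continuous in the offset, with constant
$\mu^C$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}. It is essential that the rates in (1) and
(2) agree to leading order.

Let $\beta(t)^2=2(T^2+t^2)/(\mu T)$ and $s(t)=\frac\mu2\arctan(t/T)$. Then
$s'=\beta^{-2}$ and $\beta^3\beta''=4\mu^{-2}$. Consequently the lens transform
\[
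 u(t,x)=\beta^{-1}e^{-is}e^{i\beta'|x|^2/(4\beta)}\,w(s,x/\beta)
\]
maps solutions of \eqref{trapped} to solutions of \eqref{nls}. For $|t|\leq1$,
it changes each of the norms $\|\cdot\|_j$, $-1\leq j\leq\nu$, by a factor
$\lp1$.

Let $U=U_n$ be the image of $Q$, moved rigidly so that the line in (3) becomes
$\{x_2=0\}$ at $t=0$, and so that its center is at distance $\lp1$ from the
origin. Then
\begin{equation}\label{Ubd}
 \|U(t)\|_{L^\infty}^2\lesssim\tilde\theta(\log L),\qquad
 \|U(t)\|_\nu\lp1\qquad(|t|\leq1).
\end{equation}
Put $G(t,t')=e^{\lambda(s(t)-s(t'))}$. By our choice of parameters,
\begin{equation}\label{gain}
 G(1,-1)\leq L^{M/12},\qquad G(\tau,0)\geq L^{m/2},\qquad
 G(1,\tau)\leq\delta^{-1/2}.
\end{equation}
By Proposition \ref{trap}, the propagator $S(t,t')$ of \eqref{nls} linearized at
$U$ has norm at most $C_LG(t,t')$ on $\Sigma^{-1}$, with $C_L=L^{o(1)}$.

\subsection{Nonlinear stability}

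We will often use the interpolation inequality
\begin{equation}\label{interp}
 \|w\|_{W^{2,\infty}}\lesssim\|w\|_4\lp\|w\|_{-1}^{1-5\kappa}
 \qquad\text{if }\|w\|_\nu\lp1 .
\end{equation}

\begin{lemma}\label{stab}
Let $i\partial_tv+\Delta v=\cN(v)+f$ on $[t',t'']\subset[-1,1]$, where
$\|v(t')\|_\nu\lp1$ and $\|f(t)\|_\nu\leq L^{-M/3}$. Set $w=v-U$ and
$E=\|w(t')\|_{-1}+L^{-M/3}$. Assume that $EG(t'',t')\leq\delta^{1/3}$. Then
$\|v(t)\|_\nu\lp1$ and $\|w(t)\|_{W^{2,\infty}}\leq1$ on $[t',t'']$, and
\[
 \|w(t)-S(t,t')w(t')\|_{-1}\leq
 L^{o(1)}\Big(L^{-M/3}G(t,t')+(EG(t,t'))^{3/2}\Big).
\]
\end{lemma}

\begin{proof}
We make the bootstrap assumptions $\|w\|_{W^{2,\infty}}\leq1$ and
$\|w(t)\|_{-1}\leq3C_LEG(t,t')$. Then $v$ is $\lp1$ in $W^{2,\infty}$, and
$\partial_tv$ is $\lp1$ in $L^\infty$.

We first bound $\|v\|_\nu$, using a modified energy in the spirit of \cite{ptv}.
The mass and energy identities give $\|v\|_{H^1}\lp1$. Assume that
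$\|v\|_{H^{j-1}}\lp1$ for some $2\leq j\leq\nu$, and let $y$ be a derivative of
$v$ of order $j-1$. Then
\[
 i\partial_ty+\Delta y=2|v|^2y+v^2\bar y+R,\qquad
 \|R\|_{H^1}\lesssim\|v\|_{W^{1,\infty}}^2\|v\|_{H^{j-1}}+1\lp1 .
\]
The time derivative of $\int|\nabla y|^2+2|v|^2|y|^2+\Re(v^2\bar y^2)$ equals
\[
 \int\Big(2\partial_t|v|^2\,|y|^2+\Re(\partial_t(v^2)\bar y^2)\Big)
 -2\Re\la R,\partial_ty\ra\lp1+\|\nabla y\|_{L^2}.
\]
Hence $\|v\|_{H^j}\lp1$, and by induction $\|v\|_{H^\nu}\lp1$. Moreover,
\[
 \partial_t\|\la x\ra^\nu v\|_{L^2}
 \lesssim\|\la x\ra^{\nu-1}\nabla v\|_{L^2}+1
 \lesssim\|\la x\ra^\nu v\|_{L^2}+\|v\|_{H^\nu}+1,
\]
so that $\|v\|_\nu\lp1$.

By \eqref{interp}, the quadratic and cubic terms in the equation for $w$ are
$\lp\|w\|_{-1}^{3/2}$ in $L^2$. Duhamel's formula now gives the asserted
estimate. Together with \eqref{interp}, it improves both bootstrap assumptions.
\end{proof}

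\subsection{The model signal}

Let $\psi\in C_c^\infty(\R)$ be the even, nonnegative function of integral one
defined in \eqref{psi} below. Set
\[
 \psi_r(x)=r^{-1}\psi(x_2/r),\qquad
 \alpha=\delta/G(\tau,0)\in[L^{-M/11},L^{-m/2}].
\]
By the trace theorem,
\begin{equation}\label{trace}
 |f|\leq\psi_r|U(0)|\quad\Longrightarrow\quad\|f\|_{-1}\lp1 .
\end{equation}
Let $U^-=U$, and let $U^+$ solve \eqref{nls} with
$U^+(0)=e^{-i\alpha\psi_r}U(0)$. These are the two states of the amplifier. We
have $\|U^+(0)\|_\nu\lp1$ and
\[
 U^+(0)-U(0)=-i\alpha\psi_rU(0)+O_{L^2}(\alpha/L).
\]
Define $W_n=U^+(\tau)-U(\tau)$ and $z_n=\|W_n\|_{L^\infty}$. Then
\begin{equation}\label{signal}
 \|W_n\|_{-1}\leq L^{o(1)}\delta,\qquad
 \|\nabla W_n\|_{L^\infty}\leq L^{o(1)}\delta^{1-5\kappa},\qquad\delta\lp z_n .
\end{equation}
The first two bounds follow from Lemma \ref{stab} and \eqref{interp}. For the
third, transport $\fp$ by the lens transform. By Proposition \ref{trap}(3),
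$1\lp|\fp(-i\psi_rU(0))|$. By Proposition \ref{trap}(2) and Lemma \ref{stab},
$\delta\lp|\fp(W_n)|\lp z_n$.

Fix a point $x_n^*$ with $|W_n(x_n^*)|=z_n$. Since
$|W_n(x)|\lp\la x\ra^{2-\nu}$, we have $\la x_n^*\ra\leq1/r$.

\section{The tree of amplifiers}

Fix a top level $\bar n$ and a square $\cD$ of side $L_{\bar n}$. A {\em vertex}
of level $n\leq\bar n$ is one of the squares of side $L_n$ in the grid that tiles
$\cD$. Its {\em parent} is the vertex of level $n+1$ containing it, and $\cD$ is
the {\em root}. Define
\[
 t_{\bar n}=0,\qquad t_n^-=t_{n+1}+\tau_{n+1},\qquad t_n=t_n^-+\sigma_n,\qquad
 I_n=[t_n^-,t_n].
\]
By \eqref{time}, these times lie in $[0,1)$. The signal will pass from level
$n+1$ to level $n$ during $I_n$.

To each vertex $a$ we assign a {\em site} $y_a\in a$. If $a$ has level
$n<\bar n$ and parent $b$, we also assign an emission time
$\omega_a\in t_n^-+[\sigma_n/4,\sigma_n/2]$. Identify $\R^2$ with $\C$. The
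{\em tracks} of $a$ are the constant curve $y_a$ and, unless $a$ is the root,
the three curves
\begin{equation}\label{tracks}
 t\longmapsto y_b+4\sigma_n^{-1}(t-\omega_a)\,q\,(y_a-y_b),\qquad
 q\in\Big\{1,\frac{1\pm i}2\Big\},\quad t\in[0,1].
\end{equation}
Their speeds are $O(L_n^{1+2\rho})$. Let $S_n$ be the union of the ranges of all
tracks of level $n$, and let $D_n=L_n^{1-10\rho}$.

\begin{lemma}\label{tree}
One can choose the $y_a$ and $\omega_a$, and a set $\cG$ of vertices that is
closed under taking parents and contains at least half of the vertices of level
$0$, such that the following hold. Let $a\in\cG$ have level $n$ and parent $b$.
\begin{enumerate}
\item $|y_a-y_b|\geq L_n^{9/10}$.
\item Let $a'\neq a$ have level $n'\geq n$, with $D_{n'}<L_n^{1+3\rho}$. At every
time, each track of $a$ is at distance at least $L_n^{1/10}$ from each track of
$a'$. The only exceptions are the pairs formed by $y_b$ and one of the curves
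\eqref{tracks}.
\item If $D_{n'}\geq L_n^{1+3\rho}$, then $\dist(y_a,S_{n'})\geq2D_{n'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all $y_a$ and $\omega_a$ independently and uniformly. The
$2D_{n'}$-neighborhood of $S_{n'}$ has area $O(L_{n'}^{-8\rho}|\cD|)$, and is
independent of the sites of lower level. So the expected fraction of vertices of
level $n$ violating (3) is $O(L^{-8\rho})$, where $L=L_n$.

For a given $a$, only $O(L^{5\rho})$ vertices $a'$ are within reach in (2).
Outside an event of probability $O(L^{-1/5+10\rho})$, the sites of $a$, of these
$a'$, and of their parents are pairwise $L^{9/10}$ apart. In particular (1) holds,
and all the moving tracks involved have speed at least $L^{9/10}$.

Fix a track $Y$ of $a'$. It is independent of $(y_a,\omega_a)$. The site $y_a$ is
within $L^{1/10}$ of its range with probability $O(L^{-9/10})$. Now suppose that
$Y$ is not the constant $y_b$, and that one of the curves \eqref{tracks} is within
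$L^{1/10}$ of $Y$ at some time $t$. There are two cases.

If $|t-\omega_a|\geq L^{-1/2}$, we use that the points
$(Y(t)-y_b)/(t-\omega_a)$ lie on a line. Hence $y_a$ is within $O(L^{3/5})$ of a
line that does not depend on $y_a$. This has probability $O(L^{-2/5})$.

If $|t-\omega_a|<L^{-1/2}$, then $|Y(\omega_a)-y_b|\leq L^{3/5}$. So $Y$ is a
moving track, and $\omega_a$ is confined to an interval of length
$2L^{-3/10}$. This has probability $O(L^{-3/10+\rho})$.

Altogether, the expected fraction of bad vertices of level $n$ is
$O(L_n^{-8\rho})$. Remove the bad vertices and their descendants. The expected
fraction removed from level $0$ is $O(\sum_nL_n^{-8\rho})<1/2$.
\end{proof}

From now on we only consider vertices in $\cG$. Starting at the root, we choose
rigid motions $g_a$ with $g_a(0)=y_a$. For a vertex $b$ of level $n+1$, let
$e_b=g_b(x_{n+1}^*)$. For each child $a$ of $b$, we require that $g_a$ map the
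$x_1$-axis to the line through $e_b$ and $y_a$. For $a$ of level $n$, set
\[
 U_a^\pm(t,x)=U_n^\pm(t-t_n,g_a^{-1}x),\quad U_a=U_a^-,\quad
 \psi_a=\psi_r\circ g_a^{-1},\quad\chi_a=\chi\Big(\frac{x-y_a}{X_n}\Big).
\]
Norms $\|\cdot\|_j$ of functions attached to $a$ are centered at $y_a$.

\section{Transmission from level $n+1$ to level $n$}

Fix a vertex $b$ of level $n+1$, and write $L=L_n$. The {\em family} of $b$
consists of $b$ and its children. For a child $a$ and $j\in\Z^2$, set
\begin{gather*}
 k_{a,1}=\frac{(1+i)(y_a-e_b)}\sigma,\qquad
 k_{a,2}=\frac{(1-i)(y_a-e_b)}\sigma,\qquad K_a=|k_{a,1}|=|k_{a,2}|,\\
 k_a^j=j_1k_{a,1}+j_2k_{a,2},\qquad
 \Phi_{a,j}=k_a^j\cdot x-(j_1+j_2)K_a^2t .
\end{gather*}
We often omit $a$. We have $k_1\perp k_2$ and
$L^{9/10}\leq K\leq K_*:=CL^{1+2\rho}$. With $D_j=\partial_t+2k^j\cdot\nabla$,
\[
 (i\partial_t+\Delta)(Fe^{i\Phi_j})=e^{i\Phi_j}(iD_j+\Delta-K^2\Omega_j)F,\qquad
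 \Omega_j=j_1^2-j_1+j_2^2-j_2 .
\]
The integer $\Omega_j$ vanishes exactly on $\{0\}\cup\cR$, where
$\cR=\{(1,0),(0,1),(1,1)\}$. All other indices are called nonresonant.

The {\em rays} of $a$ are the curves $e_b+2(t-\omega_a)k^j$, $j\in\cR$. They
differ from the tracks \eqref{tracks} by $O(L^{2\rho})$. All three pass through
$e_b$ at time $\omega_a$, and the ray $(1,1)$ reaches $y_a$ at time
$\omega_a+\sigma/4$. Outside the interior of $I_n$, they are at distance
$\gtrsim L^{9/10}$ from each other and from $y_a$ and $y_b$.

Fix a nonzero radial $P\geq0$ in $C_c^\infty(\R^2)$, and define
\[
 \Theta_a[w](y)=-2i\eps_a^2\int_\R
 P\Big(\frac{y+2tk_1}r\Big)P\Big(\frac{y+2tk_2}r\Big)\,
 \overline{w\big(e_b+y+2t(k_1+k_2)\big)}\,dt .
\]
This depends only on the values of $w$ within distance $Cr$ of $e_b$. By scaling
and reflection symmetry,
\begin{equation}\label{psi}
 2\int_\R\big|\Theta_a[1](x-e_b-2t(k_1+k_2))\big|^2dt
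 =c_P\,\eps_a^4r^4K^{-3}\psi_a(x),
\end{equation}
where $c_P>0$ and the even profile $\psi$ of integral one depend only on $P$.
We define $\eps_a>0$ by
\begin{equation}\label{eps}
 c_P\,\eps_a^4r^4K^{-3}z_{n+1}^2=\alpha_n .
\end{equation}
Then $\eps_a\leq\eps_*$, and
$\mathfrak m_a:=z_{n+1}^2\|\Theta_a[1]\|_{L^2}^2=cK\alpha_n\geq\alpha_n$.
The incoming profiles are
\[
 f_{a,(1,0)}=f_{a,(0,1)}=\eps_aP(\cdot/r),\qquad
 f_{a,(1,1)}=-\Theta_a[U_b(t_n^-)] .
\]
The last one is chosen to cancel the emission of an unperturbed amplifier.

We call a function {\em negligible at level $n$} if it is a sum of terms
$e^{ik\cdot x}h(x)$ with $|k|\lesssim K_*$ and $\|h\|_{C^{M+3}}\leq L^{-2M}$. Each
term must be supported within $2X^2$ of a ray of level $n$, or of a site of level
$n$ or $n+1$, with boundedly many terms for each ray or site.

\begin{proposition}\label{link}
For each $c$ in the family of $b$, let $v_c$ solve \eqref{nls} on $I_n$, with
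$\|v_c(t)\|_\nu\lp1$. Then there is a function
\begin{equation}\label{wkb}
 F_0+\sum_a\sum_{0<|j|\leq C}F_{a,j}e^{i\Phi_{a,j}}
\end{equation}
that solves \eqref{nls} on $I_n$ up to a negligible error, with the following
properties.
\begin{enumerate}
\item At time $t_n^-$, $F_0=\sum_c\chi_cv_c$, and for $j\in\cR$ the envelope
$F_{a,j}$ is the translate of $f_{a,j}$ to its ray. The nonresonant envelopes
vanish at both ends of $I_n$. Each $F_{a,j}$ is supported within distance $C$ of
the rays of $a$, and of its own ray if $j\in\cR$. Moreover,
$\|F_{a,j}\|_{C^{\nu/2}}\leq\eps_*L$.
\item Up to a negligible error, $F_0=\sum_c(\chi_cv_c+Y_c)$, where $Y_c$ is
supported in $\operatorname{supp}\chi_c$ and $\|Y_c\|_{C^{\nu/2}}\leq\eps_*$.
There are $\tilde Y_c$ with $\|\tilde Y_c\|_\nu\leq\eps_*$ such that
$Y_c(t_n)-\chi_c\tilde Y_c$ is negligible.
\item For a number $C_a$ that does not depend on the $v_c$,
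\[
 \sum_{j\in\cR}\|F_{a,j}(t_n)\|_{L^2}^2
 =C_a-\|F_{a,(1,1)}(t_n)\|_{L^2}^2+O(L^{-2M}).
\]
\item Let $\iota\in\{0,1\}$ and $L^{-\rho/2}\leq\epsilon\leq1$. Assume that
$w=(v_b-U_b)(t_n^-)$ satisfies $|w-w_*|\leq\epsilon z_{n+1}$ within distance $Cr$
of $e_b$, for a constant $w_*$ with $|w_*|=\iota z_{n+1}$. Assume also that
$\|(v_a-U_a)(t_n^-)\|_{L^\infty}\leq\sigma$. Then
\[
 \|\tilde Y_a+i\iota\alpha\psi_aU_a(t_n)\|_{-1}\lp\epsilon\alpha,\qquad
 \|F_{a,(1,1)}(t_n)\|_{L^2}^2=(\iota+O(\epsilon))\,\mathfrak m_a .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{\em (a) The iteration.}
For each child, let
$\cN_j(F)=\sum_{j'-j''+j'''=j}F_{j'}\overline{F_{j''}}F_{j'''}$. The envelope $F_0$
is shared by all children. In $\cN_0$, we count $|F_0|^2F_0$ once and sum the
other terms over the children. We solve
\begin{equation}\label{modes}
 (iD_j+\Delta-K^2\Omega_j)F_j=\cN_j(F)
\end{equation}
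approximately. Put $v=\sum_c\chi_cv_c(t_n^-)$. Let $F^0$ solve $D_jF^0_j=0$ with
the data in (1), so that $F_0^0=v$. Keeping these data for the indices with
$\Omega_j=0$, define
\begin{align*}
 iD_jF_j^{l+1}&=\cN_j(F^l)-\Delta F_j^l&&(\Omega_j=0),\\
 K^2\Omega_jF_j^{l+1}&=(iD_j+\Delta)F_j^l-\cN_j(F^l)&&(\Omega_j\neq0).
\end{align*}
With $|j|=|j_1|+|j_2|$, let
\[
 [F]_p=\max_{a,j}\ \eps_a^{-|j|}\max_{p_0+|p'|\leq p}\ \sup_{I_n\times\R^2}
 \big|(rK_*^{-1}\partial_t)^{p_0}(r\partial_x)^{p'}F_{a,j}\big| .
\]
Then $[F^0]_{\nu-2}\lp1$.

For $l\leq J+1$, the iterates have the following supports.
\begin{itemize}
\item In the {\em collision window} $|t-\omega_a|\leq C/K$, the $F^l_{a,j}$ with
$j\neq0$ are supported within distance $C$ of $e_b$.
\item Outside this window, $F^l_{a,j}$ vanishes unless $j$ is a multiple of some
$j'\in\cR$. It is then supported within distance $C$ of the ray $j'$.
\item All envelopes with $j\notin\cR$ are supported in
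$\bigcup_c\operatorname{supp}\chi_c$.
\end{itemize}
This follows by induction, enlarging $C$ at each step. Indeed, outside the window
only multiples of $j'$ are present near the ray $j'$, and the mode $j'$ by itself
produces only the mode $j'$. By Lemma \ref{tree}, envelopes of different children
have disjoint supports. Hence \eqref{modes} implies \eqref{nls} for \eqref{wkb}.

Integration along $D_j$ over $I_n$ gains a factor $\sigma$, and time derivatives
are recovered from the equation. The nonresonant step gains a factor
$K_*/(rK^2)\leq\sigma$. Also, $|j|\leq|j'|+|j''|+|j'''|$ in $\cN_j$. Therefore
\begin{equation}\label{iter}
 [F^{l+1}-F^l]_{\nu-2l-4}\lp(\sigma r^{-2})^{l+1},\qquad l\leq J .
\end{equation}
Set $F=F^J$ and $\nu'=\nu-2J-6\geq3\nu/4$. Then $[F]_{\nu'}\lp1$. By their
recursion, the nonresonant envelopes obey this bound with an extra factor
$K^{-2}$. Since $(\sigma r^{-2})^J\leq L^{-5M}$, the error in \eqref{modes} is at
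most $L^{-4M}$ in $[\,\cdot\,]_{\nu'}$. This proves (1), and that the error is
negligible.

\underline{\em (b) The slow envelope.}
Let $\mathring F$ be the $J$-th iterate with all $f_{a,j}$ replaced by zero. Both
$\mathring F$ and $\sum_c\chi_cv_c$ solve \eqref{nls} up to $O(L^{-3M})$ in
$H^{M+5}$, with the same data. By Gronwall's inequality on $I_n$, their difference
is negligible. Write $Y=F_0-\mathring F=\sum_cY_c$. Every term of $\cN_0$ other
than $|F_0|^2F_0$ has two factors with nonzero index. Comparing the two iterations
thus gives $[Y]_{\nu'}\lp\eps_*^2$.

At points with $|x-e_b|\geq C$, each monomial of $\cN_j$ with $j\notin\cR$ has a
factor whose index is not in $\cR$. The recursion for these indices acts at fixed
$x$. The same induction therefore gives
\[
 |Y(t,x)|\lp\eps_*^2\sum_{|p'|\leq2J}|\partial^{p'}v(x)|,\qquad|x-e_b|\geq C .
\]
Since $\la e_b-y_b\ra^\nu\leq L^2$, we obtain
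$\|\la x-y_c\ra^\nu Y_c\|_{L^2}\lp\eps_*^2(L^2+X^{4J})$. Set
$\tilde Y_c=\chi(-i\nabla/X)Y_c(t_n)$. The $\nu-\nu'$ missing derivatives cost a
factor $X^{2J+6}=L^{C\kappa}$, so $\|\tilde Y_c\|_\nu\leq\eps_*$. Also,
$\|Y_c(t_n)-\tilde Y_c\|_{H^{\nu/2}}\leq X^{-\nu/4}$. This proves (2).

\underline{\em (c) A conservation law.}
The function $\int|\sum_jF_je^{ij\cdot\vartheta}|^4d\vartheta$ of the envelopes,
with $\vartheta$ ranging over the two-torus, is invariant under
$F_j\mapsto e^{i(j_1+j_2)\vartheta_0}F_j$. Hence
$\operatorname{Im}\sum_j(j_1+j_2)\cN_j\overline{F_j}=0$. For each child,
$\sum_j(j_1+j_2)\|F_{a,j}\|_{L^2}^2$ is therefore conserved up to $O(L^{-2M})$.
Evaluating at the ends of $I_n$ gives (3).

\underline{\em (d) Emission.}
Write $F_{10},F_{01},F_{11}$ for the envelopes indexed by $\cR$. Apart from
$2F_{10}F_{01}\overline{F_0}$, each monomial of $\cN_{(1,1)}$ contains $F_{11}$,
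its conjugate, or a nonresonant envelope. In $H^2$, the sum of these other
monomials is at most
\[
 L^{C\kappa}\big(\|F_{11}\|_{H^2}+\eps_a^2K^{-2}\big).
\]
The main term vanishes outside the collision window. By \eqref{iter}, it differs
from $2F^0_{10}F^0_{01}\bar v$ by $O(\sigma L^{C\kappa}\eps_a^2)$ in $H^2$.

Let $H$ solve $iD_{(1,1)}H=2F^0_{10}F^0_{01}\bar v$, with the same data as
$F_{11}$. Then $\|H\|_{H^4}\leq L^{C\kappa}\eps_a^2/K$. After the window, $H$ is
the translate to its ray of $\Theta_a[v]+f_{a,(1,1)}=\Theta_a[w]$. The $H^2$
energy estimate for $iD_{(1,1)}+\Delta$ on $I_n$ yields
\begin{equation}\label{idler}
 \|F_{11}-H\|_{H^2}\leq\sigma L^{C\kappa}\eps_a^2/K .
\end{equation}
Since $P\geq0$, the hypothesis of (4) gives the pointwise bound
\begin{equation}\label{ptw}
 |\Theta_a[w]-\overline{w_*}\,\Theta_a[1]|\leq\epsilon z_{n+1}|\Theta_a[1]| .
\end{equation}
By \eqref{signal}, $\sigma L^{C\kappa}z_{n+1}^{-2}\leq L^{-\rho/2}$. The second
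assertion of (4) follows.

\underline{\em (e) Reception.}
On $\operatorname{supp}\chi_a$, only multiples of $(1,1)$ occur. Up to the error in
\eqref{modes}, we have there
\[
 i\partial_tY_a+\Delta Y_a=\cN(F_0)-\cN(\mathring F)+2|F_{11}|^2F_0+R .
\]
Each monomial in $R$ has a nonresonant factor and a second factor with nonzero
index. Hence $\|R\|_{H^2}\leq L^{C\kappa}\eps_a^4K^{-3}$. The last two terms are
present only for a time $O(X/K)$. We first deduce that
$\|Y_a\|_{H^2}\leq L^{C\kappa}\eps_a^4K^{-3}$. We then integrate the equation in
time and use \eqref{idler}. Since $F_0=U_a(t_n)+O(\sigma L^{C\kappa})$ on
$\operatorname{supp}\chi_a$, we find
\[
 Y_a(t_n,x)=-2iU_a(t_n,x)\int_\R|\Theta_a[w](x-e_b-2t(k_1+k_2))|^2dt
 +O_{L^2}\big(\sigma L^{C\kappa}\eps_a^4K^{-3}\big).
\]
By \eqref{eps}, the error is $O(\alpha L^{-\rho/2})$. By \eqref{psi}, \eqref{eps}
and \eqref{ptw}, the main term equals
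$-i(\iota+O(\epsilon))\alpha\psi_aU_a(t_n)$ pointwise. Now \eqref{trace} gives the
first assertion of (4).
\end{proof}

\section{Control of the exact solution}

\subsection{The initial data}

For each ray of level $n$, let $p_{a,j}$ be the solution of \eqref{nls} on
$[0,t_n^-]$ that equals $F_{a,j}e^{i\Phi_{a,j}}$ at time $t_n^-$. It is determined
by $f_{a,j}$. Let $\chi_{a,j}$ be the cutoff $\chi(\cdot/X_n)$ centered on the ray.
Let $u^\pm$ be the global smooth solutions of \eqref{nls} on $\R^2$ with data
\begin{equation}\label{data}
 u^\pm(0)=\sum_a\chi_av_a(0)+\sum_{a,j}(\chi_{a,j}p_{a,j})(0)\in C_c^\infty .
\end{equation}
Here $v_a(0)=U_a(0)$, except at the root, where $v_a(0)=U_a^\pm(0)$. The two
initial data differ only by a phase factor on the disc around the root's site.
In this section we fix one sign, and let $\iota=1$ for $+$ and $\iota=0$ for $-$.

\subsection{The decomposition}

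We define a decomposition $u^\pm=\tilde u+\zeta$ forward in time. Set
\begin{equation}\label{ansatz}
 \tilde u=\sum_a\chi_av_a+\sum_{a,j}\chi_{a,j}p_{a,j},
\end{equation}
with one modification. During $I_n$, for each $b$ of level $n+1$, the terms
$\chi_cv_c$ of its family and the fast packets of its children are replaced by
\eqref{wkb}.

For $t\geq t_n$, let $p_{a,j}$ be the solution of \eqref{nls} that equals
$F_{a,j}e^{i\Phi_{a,j}}$ at time $t_n$. By Galilean invariance and the small data
theory, the envelopes of all $p_{a,j}$ are $O(\eps_*L)$ in $\Sigma^{\nu/2}$,
centered on their rays.

For $a$ of level $n$, let $v_a$ solve
\begin{equation}\label{forced}
 i\partial_tv_a+\Delta v_a=\cN(v_a)+\1_{t\notin I_n\cup I_{n-1}}\Pi_ah_a,
\end{equation}
where $I_{\bar n}=I_{-1}=\emptyset$ and
\[
 \Pi_a=\chi(r(x-y_a))\chi(-ir\nabla),\qquad
 h_a=\cN(\chi_av_a+\zeta)-\cN(\chi_av_a)-\cN(\zeta).
\]
At the right ends of $I_n$ and $I_{n-1}$, the function $v_a$ jumps by the
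corresponding $\tilde Y_a$. The forcing in \eqref{forced} transfers to $v_a$ the
part of the error that the instability can amplify.

Since $\zeta=u^\pm-\tilde u$ and $\Pi_a$ maps $L^2$ to $\Sigma^\nu$, the equations
\eqref{forced} form a finite, locally well-posed system in $\Sigma^\nu$ between
consecutive endpoints of the intervals $I_n$. By Lemma \ref{tree}, the summands of
$\tilde u$ have disjoint supports, if each expression \eqref{wkb} is counted as
one summand. The errors made by the cutoffs are negligible as long as
$\|v_a\|_\nu\lp1$, because $X^{-\nu/4}=L^{-5M}$. Hence
\begin{equation}\label{zeta}
 i\partial_t\zeta+\Delta\zeta=\cN(\tilde u+\zeta)-\cN(\tilde u)
 -\sum_a\1_{t\notin I_n\cup I_{n-1}}\Pi_ah_a+\sum_nR_n,\qquad\zeta(0)=0,
\end{equation}
where $R_n$ is negligible at level $n$. The jump of $\zeta$ at $t_n$ is also
negligible at level $n$.

\subsection{A weighted phase space norm}

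Define the $1$-Lipschitz function $\ell$ and the weight $\fw$ by
\[
 \ell(x)=\max\Big(D_0,\ \max_n\big(D_n-\dist(x,S_n)\big)\Big),\qquad
 \fw(x,\xi)=(\ell(x)+|\xi|)^{-M}.
\]
By Lemma \ref{tree}(3),
\begin{equation}\label{ell}
 D_n/2\leq\ell\leq L_n^{1+3\rho}
\end{equation}
within distance $D_n/2$ of the tracks of any vertex of $\cG$ of level $n$.
Moreover,
\begin{equation}\label{temp}
 \begin{gathered}
 \fw(x+y,\xi+\xi')\leq\Big(1+\frac{|y|+|\xi'|}{\ell(x+y)}\Big)^M\fw(x,\xi),\\
 \fw(x-2t\xi,\xi)\leq3^M\fw(x,\xi)\qquad(|t|\leq1).
 \end{gathered}
\end{equation}
Write $\phi_{x,\xi}(y)=\phi(y-x)e^{i\xi\cdot y}$, let $g(y)=e^{-|y|^2}$, and set
\[
 \|f\|_Z=\sup_{x,\xi}\ |\la f,g_{x,\xi}\ra|/\fw(x,\xi).
\]
We need three properties of this norm. First, the resolution of the identity by
the coherent states $g_{x,\xi}$, together with \eqref{temp}, gives
\begin{equation}\label{Z1}
 |\la f,\phi_{x,\xi}\ra|\lesssim\|f\|_Z\,\fw(x,\xi)
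 \max_{|p'|\leq M+3}\|\la y\ra^{M+3}\partial^{p'}\phi\|_{L^\infty}.
\end{equation}
Second, Fourier inversion in $\xi$ gives
\begin{equation}\label{Z2}
 |\partial^{p'}f(x)|\lesssim\ell(x)^{2+|p'|-M}\|f\|_Z,\qquad|p'|<M-2 .
\end{equation}
Third, $\la f_1f_2,g_{x,\xi}\ra$ is a constant times the convolution in $\xi$ of
the functions $\la f_i,(\sqrt g)_{x,\xi}\ra$. Since
$\fw*_\xi\fw\lesssim\ell^{2-M}\fw$, we get
\begin{equation}\label{Z3}
 \|f_1f_2\|_Z\lesssim L_0^{-1}\|f_1\|_Z\|f_2\|_Z .
\end{equation}

\subsection{The main estimate}

\begin{proposition}\label{global}
The decomposition exists on $[0,1]$. Uniformly in $\bar n$, we have
$\|\zeta\|_Z\leq1$, $\|v_a\|_\nu\lp1$ and $\|v_a-U_a\|_{L^\infty}\leq1$. For each
$a$ of level $n<\bar n$,
\begin{equation}\label{out}
 \|F_{a,(1,1)}(t_n)\|_{L^2}^2=(\iota+O(r_n^{1/2}))\,\mathfrak m_a .
\end{equation}
\end{proposition}

\begin{proof}
For fixed $\bar n$, the $Z$-norm is controlled by the $H^M$-norm, so
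$\|\zeta(t)\|_Z$ is continuous between jumps. Assume that $\|\zeta\|_Z\leq1$ up to
some time. We prove the other assertions up to that time, and then show that
$\|\zeta\|_Z\leq1/2$, jumps included.

\underline{\em (a) The amplifiers.}
Let $a$ have level $n$. By \eqref{ell} and \eqref{Z2}, $|\zeta|\leq L^{-M/2}$ on
$\operatorname{supp}\chi_a$. As long as $\|v_a-U_a\|_{L^\infty}\leq2$, we therefore
have
\[
 \|\Pi_ah_a\|_\nu\lesssim r^{-\nu}\|h_a\|_{L^2}\leq L^{-M/3}.
\]
So the forcing is admissible in Lemma \ref{stab}, whose conclusion in turn
preserves the $L^\infty$ bound. We prove by downward induction on $n$ that
\begin{equation}\label{ind}
 \|(v_a-U_a^\pm)(t_n+\tau_n)\|_{-1}\leq\delta_nr_n^{1/2}.
\end{equation}
For the root, apply Lemma \ref{stab} to $v_a$ and to $U_a^\pm$, and subtract.

Now let $a$ have parent $b$. Before the jump at $t_n$, Lemma \ref{stab} and
\eqref{gain} give $\|v_a-U_a\|_{-1}\leq L^{-M/5}$. In particular,
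$\|v_a-U_a\|_{L^\infty}\leq\sigma$. Take $w_*=\iota W_{n+1}(x_{n+1}^*)$. By
\eqref{ind} for $b$, \eqref{interp} and \eqref{signal}, within distance $Cr$ of
$e_b$ we have
\[
 \frac{|w-w_*|}{z_{n+1}}\leq L^{o(1)}\delta_{n+1}^{-5\kappa}
 \Big(r_{n+1}^{(1-5\kappa)/2}+r\Big)\leq r^{1/2}L^{-\kappa\rho/4}=:\epsilon .
\]
Here we used $r_{n+1}^{1/2}\leq r^{1/2}L^{-\kappa\rho/2}$,
$\delta_{n+1}^{-5\kappa}\leq L^{\kappa\rho/10}$ and $\kappa\ll\rho$. Proposition
\ref{link}(4) now gives \eqref{out}, and after the jump,
\[
 \|(v_a-U_a^\pm)(t_n)\|_{-1}\lp\epsilon\alpha .
\]
Apply Lemma \ref{stab} from time $t_n$ to $v_a$ and to $U_a^\pm$, and subtract.
Since $\alpha G(\tau,0)=\delta$, the left side of \eqref{ind} is at most
\[
 L^{o(1)}\big(\epsilon\delta+L^{-M/4}+\delta^{3/2}\big)\leq\delta r^{1/2}.
\]
This closes the induction.

If $n\geq1$, the same application of Lemma \ref{stab} covers $I_{n-1}$. After the
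jump at $t_{n-1}$, we have $\|v_a-U_a\|_{-1}\leq L^{o(1)}\delta$. The remaining gain
is at most $\delta^{-1/2}$ by \eqref{gain}, so the lemma applies up to time $1$.
For $n=0$ there is no second jump, and the lemma applies on $[t_0,1]$. Each $v_a$
requires at most three applications, and its jumps are at most $1$ in
$\Sigma^\nu$. The constants in $\|v_a\|_\nu\lp1$ are therefore the same at all
levels.

\underline{\em (b) The remainder.}
Up to a constant phase, $e^{-it\Delta}g_{x,\xi}=\phi_{x-2t\xi,\xi}$, where $\phi$
ranges over a bounded set of Schwartz functions for $|t|\leq1$. By Duhamel's
formula and \eqref{temp}, it suffices to pair the right side of \eqref{zeta} with
$\phi_{x,\xi}$, divide by $\fw(x,\xi)$, and integrate over a unit time while $x$
moves with velocity $2\xi$. We write
\[
 \cN(\tilde u+\zeta)-\cN(\tilde u)=\cN(\zeta)+\sum_ah_a+\sum_nE_n,
\]
and estimate each contribution.

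By \eqref{Z3}, $\cN(\zeta)$ contributes $O(L_0^{-1})$. By \eqref{ell} and
integration by parts, a function negligible at level $n$ has $Z$-norm
$O(L_n^{-M/2})$. This covers $R_n$ and the jumps.

The function $E_n$ is a sum of terms $e^{ik\cdot y}h(y)f(y)$, with
$f\in\{\zeta,\bar\zeta,\zeta^2,|\zeta|^2\}$ and $|k|\lesssim K_*$. Each $h$ contains
a fast envelope of level $n$, or a factor $F_0-\sum_c\chi_cv_c$. Thus
$\|h\|_{C^{M+3}}\leq\eps_*L^2$. Let $d=\dist(x,\operatorname{supp}h)$, so that
$\ell(x)\gtrsim D_n/\la d\ra$. Apply \eqref{Z1} at frequency $\xi-k$, and use
\eqref{temp}. The term contributes at most
\[
 C\eps_*L^2(K_*/D_n)^M\la d\ra^{-3}\leq L^{-1}\la d\ra^{-3}.
\]
The supports are separated as in Lemma \ref{tree}, so $E_n$ contributes
$O(L_n^{-1})$.

It remains to treat $h_a-\1_{t\notin I_n\cup I_{n-1}}\Pi_ah_a$. The coefficients of
$\zeta,\bar\zeta,\zeta^2,|\zeta|^2$ in $h_a$, and their derivatives up to order
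$M+3$, are $\lp\la y-y_a\ra^{-4}$. Furthermore,
$(1-\Pi_a^*)\phi_{x,\xi}=\phi'_{x,\xi}$, where the Schwartz seminorms of $\phi'$ are
always bounded, and are $O(r)$ if $|\xi|\leq1/(2r)$ and $|x-y_a|\leq1/(2r)$. By
\eqref{Z1}, the pairing divided by $\fw(x,\xi)$ is
\[
 \lp\la x-y_a\ra^{-3}\Big(r+\1_{|\xi|>1/(2r)}+\1_{t\in I_n\cup I_{n-1}}\Big).
\]
The sites of level $n$ are $L^{1/10}$-separated. Hence $\sum_a\la x-y_a\ra^{-3}$ is
bounded, and its integral over a unit time along a line traversed with speed
$2|\xi|$ is $O(|\xi|^{-1}+L^{-1/10})$. So level $n$ contributes $\lp r_n$.

Altogether, $\|\zeta\|_Z\lesssim\sum_n(\log L_n)^Cr_n$, which is less than $1/2$
for large $L_0$.
\end{proof}

\section{Proof of the main Theorem \ref{main}}

\underline{\em (a) Moment bounds.}
Let $O_n$ be the union of the discs of radius $2X_n+1$ around the sites of level
$n$. These sets are disjoint, and $|O_n|\leq|\cD|/L_n$. By the choice of $m$, the
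fast packets are uniformly bounded in $C^{s_0+2}$. By \eqref{Z2}, so is $\zeta$.
Proposition \ref{global} and \eqref{Ubd} thus give, for the unit disc $B_x$
around $x$,
\begin{align*}
 \sup_t\|u^\pm\|_{L^\infty(B_x)}^2&\lesssim1+\sum_n\tilde\theta(\log L_n)\1_{O_n}(x),\\
 \sup_t\|u^\pm\|_{C^{s_0+2}(B_x)}&\lesssim1+\sum_n(\log L_n)^C\1_{O_n}(x).
\end{align*}
By \eqref{tth}, the average over $\cD$ of the $k$-th power of the first expression
is at most
\[
 (C\theta_k)^k\Big(1+\sum_nL_n^{-1}\max(1,k^{-1}\log L_n)^{2k}\Big)
 \leq(C'\theta_k)^k,
\]
since $e^{-p/2}(p/k)^{2k}\leq C^k$ for all $p>0$. The averages of all powers of
the second expression are also bounded uniformly in $\bar n$.

\underline{\em (b) The limit.}
Choose $y\in\cD$ and $\vartheta\in[0,2\pi]$ independently and uniformly, and
consider the random pair $e^{i\vartheta}u^\pm(t,y+\cdot)$. By (a) and \eqref{nls},
its laws are tight in $C([0,1];C^{s_0}_{loc})^2$ as $\bar n\to\infty$. Take a limit
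along a subsequence, and regard the limiting functions as independent of $x_3$.

The limit is a pair of solutions of \eqref{nls} that satisfies (2). Its law is
invariant under phase rotations. It is invariant under translations because the
side of $\cD$ tends to infinity. Property (1) holds because the data \eqref{data}
differ only on a disc of radius $2X_{\bar n}=o(L_{\bar n})$. By (a), the moments
converge. They define curves $\Gamma_\pm\in{\mathfrak K}_\theta$, which solve
\eqref{gp} by the product rule and have the same initial data.

\underline{\em (c) The two solutions differ.}
Let $P_>=1-\chi(-i\nabla/L_0^{1/2})$, and put
\[
 A^\pm_{\bar n}=|\cD|^{-1}\int_\cD|P_>u^\pm(1)|^2dx .
\]
The operator $1-P_>$ has a Schwartz kernel. Along our subsequence,
$A^\pm_{\bar n}$ therefore converges to a number determined by
$\gamma^{(1)}_\pm(1)$.

The function $P_>u^\pm(1)$ differs from the sum of the fast packets by
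$O(L_0^{-M/2})$ in $L^2(\cD,dx/|\cD|)$. For $\zeta$, this follows from \eqref{Z2}.
For the amplifiers, we sum the bound
\[
 |P_>(\chi_av_a)|\lesssim(\log L_n)^CL_0^{-M}\la x-y_a\ra^{-3}
\]
over sites of density at most $L_n^{-2}$. The fast packets have frequencies at
least $L_n^{9/10}$, so $1-P_>$ maps each of them to a function bounded by
$L_n^{-M}\la d\ra^{-3}$, where $d$ is the distance to its center.

At time $1$ the fast packets have disjoint supports, and each has mass at most
$1$. At each fixed level, the fraction of them not contained in $\cD$ tends to zero
as $\bar n\to\infty$. The mass of $p_{a,j}$ is conserved after $t_n$. By Proposition
\ref{link}(3) and \eqref{out}, the total mass of the three packets of $a$ is larger
for the sign $-$ than for the sign $+$, by at least
$\mathfrak m_a/2\geq\alpha_n/2$. We keep only level $0$, and recall that $\cG$
contains half of its vertices. This gives
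\[
 \liminf_{\bar n\to\infty}\,(A^-_{\bar n}-A^+_{\bar n})
 \geq\tfrac14\alpha_0L_0^{-2}-CL_0^{-M/2}>0,
\]
since $\alpha_0\geq L_0^{-M/11}$. Hence $\gamma_+^{(1)}(1)\neq\gamma_-^{(1)}(1)$.
Together with Section \ref{sec-uniq}, this proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{nbody}]
Fix $\bar n$. Let $u_R^\pm$ solve \eqref{nls} on $\R^3$ with data
$\chi(x_3/R)u^\pm(0,x_1,x_2)$, where $u^\pm(0)$ is given by \eqref{data}. These two
data have the same modulus, hence the same mass.

For each fixed $x_3$, let $Z^\pm_R$ be the solution on $\R^2$ with the same data.
By smooth dependence on the data, $Z_R^\pm$ is bounded in $W^{2,\infty}(\R^3)$
uniformly in $R$, and $\|\partial_3^2Z_R^\pm\|_{H^2(\R^3)}=O(R^{-3/2})$. Gronwall's
inequality gives $u_R^\pm-Z_R^\pm\to0$ in $C([0,1];H^2)$ as $R\to\infty$. Also,
$Z_R^\pm=u^\pm$ for $|x_3|\leq R$. So $u_R^\pm\to u^\pm$ uniformly on the unit
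neighborhood of any fixed cube.

Let $\bar n=\bar n_l$ run through the subsequence chosen above, and set
$\Lambda_l=\cD\times[0,L_{\bar n}]$. First choose $R$ large. Then rescale $V$ so
that $8\pi a_l$ is the common mass of $u_R^\pm$. Finally choose $N_l$ large in
\eqref{esy}. We do this so that both errors are at most $1/l$, for $k\leq l$ and
$t\in\{0,1\}$, in $L^2$ on the ball of radius $l$ after averaging over $\Lambda_l$.
The convergence of the moments in part (b) gives the claim.
\end{proof}

\appendix

\section{The unstable stationary state}\label{app}

Here we prove Proposition \ref{trap}. In this appendix, $\|\cdot\|$ is the $L^2$
norm, all functions are real, and
\[
 b(y)=1-\mu^{-2}|y|^2,\qquad
 \|f\|_\cH^2=\la(1-\Delta+\mu^{-2}|y|^2)f,f\ra .
\]

\underline{\em (a) The profile.}
Let $Q$ minimize $\int|\nabla Q|^2-bQ^2+Q^4/2$ among functions odd in $y_1$. For
large $\mu$ the minimum is negative, and we may take $Q>0$ for $y_1>0$. Then
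$-\Delta Q=(b-Q^2)Q$. Let $q_c(y_1)=\sqrt c\tanh(\sqrt{c/2}\,y_1)$, which solves
$-q_c''=(c-q_c^2)q_c$. We claim that
\begin{equation}\label{comp}
 q_{c(y)}(y_1)\leq Q(y)\leq q_1(y_1)\quad\text{for }y_1>0,\qquad
 c(y)=(b(y)-C\mu^{-1/2})_+ .
\end{equation}
Since $b-Q^2$ is decreasing in $Q>0$, the comparison principle for positive
solutions \cite{bros} applies on the half-plane. The upper bound follows because
$q_1$ is a supersolution.

For the lower bound, let $R=\mu^{1/2}$ and fix $y$ with $c=c(y)>0$. Choose a cutoff
$0\leq\phi\leq1$ supported within $CR$ of $y$, such that $\phi(y)=1$,
$-\Delta\phi\leq C\phi/R^2$, and $\partial_1\phi=0$ in the strip $0\leq y_1\leq R$.
A product of one-dimensional cutoffs that are convex near the ends of their
supports will do. Since $q_c'/q_c\leq1/y_1$,
\begin{align*}
 -\Delta(\phi^2q_c)&\leq
 q_c\Big(\phi^2(c-q_c^2)+4R^{-1}\phi|\nabla\phi|-2|\nabla\phi|^2-2\phi\Delta\phi\Big)\\
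 &\leq\phi^2q_c\big(c+CR^{-2}-q_c^2\big)\leq\phi^2q_c\big(b-\phi^4q_c^2\big).
\end{align*}
So $\phi^2q_c$ is a subsolution, and \eqref{comp} follows.

From $|Q|\leq1$ and $\int bQ^2>0$ we get $\|Q\|\lesssim\mu$. Elliptic estimates for
the harmonic oscillator then give $\|Q\|_j\lesssim_j\mu^{C_j}$.

\underline{\em (b) The linearized operators.}
The linearized equation for $w=w_1+iw_2$ is
\[
 \partial_sw_1=L_-w_2,\qquad\partial_sw_2=-L_+w_1,\qquad
 L_\pm=H_0\pm Q^2,\quad H_0=-\Delta-b+2Q^2 .
\]
We have $-\partial_1^2+3q_c^2-c\geq0$, since $q_c'$ is a positive zero mode for
$c>0$. Fix $y_2$, and localize in $y_1$ to intervals of length $R$ by the IMS
formula. On each interval, \eqref{comp} gives $3Q^2-b\geq3q_c^2-c-C\mu^{-1/2}$ for a
constant $c\geq0$. Thus, with $\eta=C\mu^{-1/2}$,
\[
 \cA:=L_++2\eta\geq-\partial_2^2+\eta .
\]
Define
\[
 \lambda_0^2=\sup_{f\in\cH\setminus0}\frac{-\la L_-f,f\ra}{\|\cA^{-1/2}f\|^2}.
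\]
We have $\la L_-f,f\ra\geq\|f\|_\cH^2-2\|f\|^2$ and
\begin{equation}\label{cs}
 \|f\|^2\lesssim\|f\|_\cH\|\cA^{-1/2}f\| .
\end{equation}
Hence $\lambda_0\lesssim1$, and the supremum is attained, by compactness of
$\cH\subset L^2$.

By \eqref{comp}, $L_-\leq-\Delta-\operatorname{sech}^2(y_1/\sqrt2)+\mu^{-2}|y|^2$. As
a test function take $f_1(y_1)f_2(y_2)$. Here $f_1$ is the bound state of the
one-dimensional well, and $\hat f_2$ is a fixed smooth function supported near, but
away from, the origin. This shows that $\lambda_0\geq2c_0$ for an absolute constant
$c_0\in(0,1]$.

\underline{\em (c) The upper bound.}
Consider first the system with $\cA$ in place of $L_+$, and let $\|w(0)\|_\cH=1$. It
conserves $\la\cA w_1,w_1\ra+\la L_-w_2,w_2\ra$. The function $z=\cA^{-1/2}w_2$
satisfies $z'=-\cA^{1/2}w_1$, so $\|z'\|^2\leq C+\lambda_0^2\|z\|^2$. Consequently,
\[
 \|z\|+\|z'\|\lesssim B:=\eta^{-1/2}e^{\lambda_0s}.
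\]
Since $\la L_-w_2,w_2\ra\leq C$, \eqref{cs} gives $\|w_2\|_\cH\lesssim B$.
Integrating $\partial_sw_1=L_-w_2$ gives $\|w_1\|_{\cH^*}\lesssim B$. Finally,
\[
 \|w_1\|_\cH^2\leq\|z'\|^2+2\|w_1\|_\cH\|w_1\|_{\cH^*},
\]
so $\|w\|_\cH\lesssim B$.

The true generator differs from this one by an operator of norm $2\eta$. By
Gronwall's inequality, the true flow has norm at most
\begin{equation}\label{upper}
 C\eta^{-1/2}e^{(\lambda_0+C\sqrt\eta)s}
\end{equation}
on $\cH$. The flow is symplectic, and complex conjugation reverses time. So the same
bound holds on $\cH^*$, whose norm is equivalent to that of $\Sigma^{-1}$ up to a
power of $\mu$.

\underline{\em (d) A real eigenvalue.}
We use a self-adjoint reformulation of the eigenvalue problem, as in \cite{rotz}.
Eigenfunctions with a real eigenvalue $\lambda>0$ are the critical points of
\[
 \mathfrak q_\lambda(w)=\la L_+w_1,w_1\ra-\la L_-w_2,w_2\ra+2\lambda\la w_1,w_2\ra .
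\]
In the variables $p=w_1+w_2$ and $d=w_1-w_2$,
\[
 2\mathfrak q_\lambda=\int(Q^2+\lambda)p^2+2pH_0d+(Q^2-\lambda)d^2 .
\]
Its minimum over $p$ is $-\la\mathcal F(\lambda)d,d\ra$, where
\[
 \mathcal F(\lambda)=H_0(Q^2+\lambda)^{-1}H_0+\lambda-Q^2 .
\]
This operator has form domain $D(H_0)$ and compact resolvent. Its lowest eigenvalue
is continuous in $\lambda$, and is positive for $\lambda\geq2$. We show that it is
negative at $\lambda_1=\lambda_0-\sqrt\eta$.

Let $f_2$ attain $\lambda_0$, and put $f_1=-\lambda_0\cA^{-1}f_2$. Normalize so that
$\|f_1\|^2+\|f_2\|^2=1$. Then $\lambda_0f_1=L_-f_2$ and $\lambda_0f_2=-\cA f_1$.
Therefore $\lambda_0=-2\la(Q^2+\eta)f_1,f_2\ra$, and so $\|f_2\|\gtrsim1$. Also
$\|f_2\|_\cH\lesssim1$, since $\la L_-f_2,f_2\ra<0$. By \eqref{cs},
\[
 -\la f_1,f_2\ra=\lambda_0\|\cA^{-1/2}f_2\|^2\geq c>0 .
\]
The pair $(f_1,f_2)$ lies in the kernel of the form obtained from
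$\mathfrak q_{\lambda_0}$ by replacing $L_+$ with $\cA$. Moreover $\cA\geq L_-$. Hence,
for all $v$ and for large $\mu$,
\begin{align*}
 \mathfrak q_{\lambda_1}(f_1+v,f_2+v)
 &\geq2\lambda_0\|v\|^2-2\eta\|f_1+v\|^2-2\sqrt\eta\,\la f_1+v,f_2+v\ra\\
 &\geq2c\sqrt\eta-C\eta>0 .
\end{align*}
Thus $\mathcal F(\lambda_1)$ is negative on $d=f_1-f_2$.

It follows that $\mathcal F(\lambda)$ has a nontrivial kernel for some
$\lambda\in[\lambda_1,2]$. This yields $\varphi_1,\varphi_2\in D(H_0)$ with
\[
 \lambda\varphi_1=L_-\varphi_2,\qquad\lambda\varphi_2=-L_+\varphi_1,\qquad
 \|\varphi_1\|^2+\|\varphi_2\|^2=1 .
\]
These equations give $\|\varphi_i\|_2\leq\mu^C$ and $\partial_s\fp(w)=\lambda\fp(w)$,
which is (2). Since $\lambda_0\leq\lambda+\sqrt\eta$, the bound \eqref{upper} gives (1).

\underline{\em (e) The line.}
Let $f=Q\varphi_1$. From $\lambda=-2\int Q^2\varphi_1\varphi_2$ we get
$\|f\|\geq\lambda/2$, while $\|f\|_2\leq\mu^C$. By Plancherel's theorem,
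$|\hat f(\xi)|\geq\mu^{-C}$ for some $\xi\neq0$. Let $h(p)$ be the integral of $f$
over the line $y\cdot\xi=p|\xi|$. Then $\|h\|_{L^1}\geq|\hat f(\xi)|$. The
Cauchy--Schwarz inequality gives
\[
 \|\la p\ra h\|_{L^2}+\|h'\|_{L^2}\lesssim\|f\|_2\leq\mu^C .
\]
Hence $h$ is $\frac12$-H\"older continuous with constant $\mu^C$, and
$|h(p)|\geq\mu^{-C'}$ for some $|p|\leq\mu^{C'}$. This proves (3). \qed

\end{document}
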